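\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Half}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\sle{SLE_\kappa}

\title{Uniform derivative estimates for the partition function of
multiple Schramm-Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the derivatives of every order of the partition function of $n$
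chordal $\sle$ curves by explicit multiples of the function itself. The
constants do not depend on $n$, the link pattern, the marked points, or
$\kappa\in(0,8)$. The bounds are optimal up to the value of the constants, and
their analogue for the logarithm of the partition function is false.
\end{abstract}

\section{Introduction}

The chordal Schramm-Loewner evolution ($\sle$) is a random curve joining two
boundary points of a simply connected domain \cite{Schramm}. Fix $0<\kappa<8$
and $N=2n$ points $x_1<\dots<x_N$ on the boundary of the upper half-plane
$\Half$. Each noncrossing pairing of these points, or \emph{link pattern},
carries a natural finite measure on $n$-tuples of $\sle$ curves
\cite{KL,PW,Zhan,FLPW}. Its total mass $\Psi(x)$ is the (pure) partition
function. The logarithmic derivatives of $\Psi$ give the drifts of the driving
functions of the curves.

Regularity of $\Psi$ is not apparent from the definition. Jahangoshahi and
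Lawler \cite{JL} proved that $\Psi$ is $C^2$ for $\kappa<4$ by differentiating
under an expectation. Peltola and Wu \cite{PW} used hypoellipticity to prove
smoothness for $\kappa\le4$, and Wu \cite{Wu} reached $\kappa\le6$. Contour
integral solutions of the associated PDEs were studied in \cite{Dub,FK,KP}.
Feng, Liu, Peltola and Wu \cite{FLPW} treated all $\kappa<8$, related $\Psi$ to
such integrals, and proved analyticity in $\kappa$; see also \cite{AHSY}. The
sum of the PDEs is elliptic, so $\Psi$ is real analytic in $x$. For three
curves, Zhan \cite{Zhan3} recently obtained series expansions and boundary
regularity.

The qualitative question is therefore settled. These results do not say how
large the derivatives are, compared with $\Psi$, for many curves in a general
configuration. We answer this question. For $v\in\C^N$, let
$\partial_v=\sum_jv_j\partial_j$ and
\[
\|v\|_1=\sum_{j<k}\frac{|v_j-v_k|}{|x_j-x_k|},\qquad
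\|v\|_\infty=\max_{j<k}\frac{|v_j-v_k|}{|x_j-x_k|}.
\]
These seminorms depend on $x$. We prove that there is an \emph{absolute}
constant $C$ such that
\begin{equation}\label{dir}
|\partial_v^m\Psi(x)|\le
C^m\left(\frac{\|v\|_1}{\kappa}+m\,\|v\|_\infty\right)^m\Psi(x)
\end{equation}
for all $\kappa\in(0,8)$, all $n$, all link patterns, and all $x,v,m$. This is
the bound satisfied by a product $\prod_{j<k}|x_j-x_k|^{c_{jk}}$ with exponents
$c_{jk}=O(1/\kappa)$. For $m=1$ we get the explicit form
$|\partial_v\log\Psi|\le(1+6/\kappa)\|v\|_1$. To our knowledge, even this
first-order estimate is new. The full statement is Theorem \ref{main}.

The proof uses the maximum principle twice, each time with an induction on $n$.
The first application bounds the boundary stress tensor from below. A
Fej\'er--Riesz factorization turns that one-sided bound into a representation
of $\nabla\log\Psi$. The second application compares $|\Psi|$ at a complex
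configuration with $\Psi$ at its real part, and \eqref{dir} then follows from
Cauchy's formula.

Several ideas come from elsewhere. For $\kappa\le8/3$, positivity of the stress
tensor reflects conformal restriction, as in Friedrich and Werner \cite{FW}.
Our argument for general $\kappa$ is in the spirit of Li and Yau \cite{LY}. The
link between multiple $SLE$ and Dyson Brownian motion goes back to Cardy
\cite{Cardy}. The first-order system in Section \ref{lemmasec} is an instance
of the correspondence of Matsuo \cite{Matsuo} and Cherednik \cite{Cher}. We
estimate singular sums by symmetrizing over triples, following Melnikov and
Verdera \cite{MV}.

The examples below show in what sense the result cannot be improved. Section
\ref{defs} contains the definitions, the main theorem, and its proof from a
gradient estimate and three lemmas. The gradient estimate is proved in Section
\ref{estsec} and the lemmas in Section \ref{lemmasec}.

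\subsection{Examples}

For $\kappa=4$ we use \cite[Theorem 1.5]{PW} in the following form. Given a
link pattern, let $\sigma_j=1$ at the left endpoint of each link and
$\sigma_j=-1$ at the right endpoint. Then
\begin{equation}\label{blocks}
U_\sigma(x):=\prod_{j<k}(x_k-x_j)^{\sigma_j\sigma_k/2}=\sum_\alpha\Psi_\alpha(x),
\end{equation}
where the sum is over the link patterns $\alpha$ all of whose links join
opposite signs.

\begin{itemize}
\item \textbf{One curve.} Here $\Psi=(x_2-x_1)^{1-6/\kappa}$. For $\kappa\le4$,
the reverse of \eqref{dir} holds with a smaller absolute constant. Thus the
factor $1/\kappa$ is needed.

\item \textbf{Nested curves.} Let $\kappa=4$, join $x_j$ to $x_{N+1-j}$, and
take $v_j=1\{j>n\}$. The sum in \eqref{blocks} has one term, so
\[
\Psi(x-\tau v)=\Psi(x)\prod_{j\le n<k}\Big(1-\frac{\tau}{x_k-x_j}\Big)^{-1/2}.
\]
Every factor has positive Taylor coefficients. Hence
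\[
\frac{|\partial_v^m\Psi(x)|}{\Psi(x)}\ge
2^{-m}\max\big\{\|v\|_1^m,\ m!\,\|v\|_\infty^m\big\}.
\]
So \eqref{dir} is attained, up to the value of $C$, for every $n$, $m$ and $x$.

\item \textbf{Complex zeros.} One might hope that $|\partial_v^m\log\Psi|$ obeys
the same bound as $|\partial_v^m\Psi|/\Psi$. This would give an absolute $c>0$
such that $\Psi(x+v)\ne0$ whenever $\|v\|_\infty<c$. No such $c$ exists.

Let $\kappa=4$ and $n=2m$, and call the points
$x_1<\dots<x_{2m+1}<w_1<\dots<w_{2m-1}$. Let $\Psi_j$ correspond to the pattern
that joins $x_j$ to $x_{j+1}$ and the other $x$'s to the $w$'s, and set
$\Psi_{2m+1}=0$. Let $U$ be the product in \eqref{blocks} with sign $1$ at the
$x$'s and $-1$ at the $w$'s. Changing the sign at $x_j$, $j\ge2$, gives
\[
\Psi_{j-1}+\Psi_j=U\,\prod_l(w_l-x_j)\prod_{k\ne j}|x_j-x_k|^{-1}.
\]
Taking an alternating sum, we get
\[
\Psi_{m+1}=\pm\frac{U}{2\pi i}\oint\frac{\prod_l(w_l-u)}{\prod_k(u-x_k)}\,du,
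\]
where the contour surrounds $x_{m+2},\dots,x_{2m+1}$. Put $x_{m+1}=z$. Send the
$x$'s to its left to $0$, those to its right to $1$, and the $w$'s to $\infty$.
Then $\Psi_{m+1}/(U\prod_lw_l)$ converges, uniformly for complex $z$ with
$|z-\frac12|\le\frac14$. Up to sign, the limit is the principal part of
$z^{-m}(1-z)^{-m}$ at $1$. This principal part equals
\[
\frac{B_m(z)}{z^m(1-z)^m},\qquad
B_m(z)=\frac{\int_0^z[s(1-s)]^{m-1}ds}{\int_0^1[s(1-s)]^{m-1}ds},
\]
because $B_m$ has degree $2m-1$, and $B_m$ and $1-B_m$ vanish to order $m$ at
$0$ and $1$ respectively. As $m\to\infty$,
$B_m(\frac12+\frac{\zeta}{2\sqrt m})$ converges locally uniformly to
$\pi^{-1/2}\int_{-\infty}^\zeta e^{-s^2}ds$, which has complex zeros. Two
applications of Hurwitz's theorem give zeros $x+v$ of $\Psi_{m+1}$ with
$\|v\|_\infty=O(n^{-1/2})$.
\end{itemize}

\section{Definitions and Preliminaries}\label{defs}

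Throughout, $0<\kappa<8$ and
\[
a=\frac2\kappa>\frac14,\qquad b=\frac{6-\kappa}{2\kappa}=\frac{3a-1}2.
\]
Let $\W=\{x\in\R^N:x_1<\dots<x_N\}$ and $\T=\W+i\R^N$. We write
$v_{jk}=v_j-v_k$ for any vector $v$, and $|v|$ for its Euclidean norm. The gaps
of $x$ are $\xi_k=x_{k+1}-x_k$, and $\Delta(x)=\prod_{j<k}(x_k-x_j)$. The letter
$K$ denotes constants that may depend on $\kappa$ and $n$. No such constant
appears in the final estimates.

Let $H_D$ be the boundary Poisson kernel of $D$, with $H_\Half(x,y)=(x-y)^{-2}$.

\begin{definition}
The multiple $\sle$ measure with link pattern $\alpha$ is built one link at a
time, starting from unit mass on the empty configuration. To add a link
$\{j,k\}$, let $D$ be the component of the complement of the existing curves in
$\Half$ that has $x_j$ and $x_k$ on its boundary. Weight by $H_D(x_j,x_k)^b$,
or by zero if there is no such component, and sample an $\sle$ from $x_j$ to
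$x_k$ in $D$. The partition function $\Psi=\Psi_\alpha$ is the total mass of
the resulting measure.
\end{definition}

The order of the links is irrelevant \cite{Zhan}, and for $\kappa\le4$ this is
the function studied in \cite{JL}. We use only the following known properties;
see \cite[Theorem 1.1]{PW} for $\kappa\le4$ and \cite{FLPW,Zhan} for the full
range.

\begin{itemize}
\item $\Psi$ is finite, positive and smooth on $\W$, and $\D_j\Psi=0$ for all
$j$, where
\[
\D_j=\partial_j^2+2a\sum_{k\ne j}
\Big(\frac{\partial_k}{x_k-x_j}-\frac{b}{(x_k-x_j)^2}\Big).
\]
\item If $f$ is a M\"obius automorphism of $\Half$ with all $f(x_j)$ finite, then
\begin{equation}\label{cov}
\Psi(x)=\hat\Psi(f(x))\prod_jf'(x_j)^b .
\end{equation}
Here $\hat\Psi$ is the partition function of the image points with the image
pairing. It equals $\Psi$ if $f$ preserves the order of the points.
\item If $x_k,x_{k+1}$ tend to a common point distinct from the other marked
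points, then
\begin{equation}\label{asy}
\xi_k^{2b}\,\Psi(x)\longrightarrow
\begin{cases}\Psi'(x'),&\{k,k+1\}\in\alpha,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
The primes indicate that the two points and their link have been removed. For
$n=0$ we have $\Psi=1$.
\end{itemize}

We will often use the identity
\begin{equation}\label{three}
\frac1{x_{jk}x_{jl}}+\frac1{x_{kj}x_{kl}}+\frac1{x_{lj}x_{lk}}=0 .
\end{equation}
It gives, for real $s$,
\begin{equation}\label{power}
\frac{\D_j\Delta^s}{\Delta^s}=(s-a)(s+2b)\sum_{k\ne j}\frac1{x_{jk}^2}
+2s(s-a)\sum_{\substack{k<l\\k,l\ne j}}\frac1{x_{jk}x_{jl}}.
\end{equation}
Two other normalizations of $\Psi$ are useful:
\[
G=\Delta^{-a}\Psi,\qquad \psi=\Delta^a\Psi .
\]
Since $\D_j\Delta^a=0$, we have $L_jG=0$, where
\[
L_j=\Delta^{-a}\D_j\Delta^a
=\partial_j^2+2a\sum_{k\ne j}\frac{\partial_j-\partial_k}{x_{jk}} .
\]
Let $L=\sum_jL_j=\Delta^{-4a}\,\nabla\cdot\Delta^{4a}\nabla$. By \eqref{three},
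the equation $LG=0$ is the same as
\begin{equation}\label{schr}
\nabla^2\psi=V\psi,\qquad V(x)=(4a^2-2a)\sum_{j\ne k}x_{jk}^{-2}.
\end{equation}
The function $G$ is translation invariant and homogeneous of degree $-\lambda$,
where $\lambda=n[2a(n+1)-1]>0$.

We can now state the main result. Let
\[
S_j=\sum_{k\ne j}|x_{jk}|^{-1},\qquad \delta_j=\min_{k\ne j}|x_{jk}|.
\]

\begin{theorem}\label{main}
For every $\kappa\in(0,8)$, every $n$ and every link pattern, $\Psi$ extends
holomorphically to $\T$. If $x\in\W$, $v\in\C^N$ and $\|v\|_\infty\le1/17$, then
\begin{equation}\label{harnack}
|\Psi(x+v)|\le\Psi(x)\,\exp\Big\{\frac{800}{\kappa}\,\|v\|_1\Big\}.
\end{equation}
Moreover, with $C=800e$, the bound \eqref{dir} holds for all $v\in\C^N$ and
$m\ge1$, and for all $m_1,\dots,m_N\ge0$,
\begin{equation}\label{partials}
|\partial_1^{m_1}\cdots\partial_N^{m_N}\Psi(x)|\le
\Psi(x)\prod_{j=1}^NC^{m_j}\Big(\frac{S_j}\kappa+\frac{m_j}{\delta_j}\Big)^{m_j}.
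\end{equation}
\end{theorem}

We have not tried to optimize the numerical constants. The bounds pass to
positive linear combinations of partition functions. Since $|2b|\le6/\kappa$,
they also hold, with larger absolute constants, for the conformal invariant
$\tilde\Psi=\Psi\prod_{\{j,k\}\in\alpha}|x_{jk}|^{2b}$ of \cite{JL}.

The main input is the following estimate, proved in Section \ref{estsec}.

\begin{proposition}\label{grad}
For every $x\in\W$ there are real numbers $\theta_1,\dots,\theta_N$ such that
\[
\partial_j\log\Psi(x)=\Big(1+\frac6\kappa\Big)
\sum_{k\ne j}\frac{\cos(\theta_j-\theta_k)}{x_j-x_k},\qquad j=1,\dots,N.
\]
In particular, $|\partial_v\log\Psi(x)|\le(1+6/\kappa)\,\|v\|_1$.
\end{proposition}

We also need three lemmas, whose proofs are in Section \ref{lemmasec}. The
first gives rough bounds with constants depending on $n$. We write
$\zeta_k=z_{k+1}-z_k$ for the gaps of $z\in\T$.

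\begin{lemma}\label{rough}
The function $\Psi$ extends holomorphically to $\T$, and the following hold.
\begin{itemize}
\item[(i)] On each bounded subset of $\T$,
$|G(z)|\le K\,|\Delta(z)|^{-4a}\min_k|\zeta_k|$.
\item[(ii)] View $\Psi$ as a function of the gaps. As $\epsilon\downarrow0$,
\[
(\epsilon\zeta_k)^{2b}\,\Psi(\zeta_1,\dots,\epsilon\zeta_k,\dots,\zeta_{N-1})
\]
converges locally uniformly on $\{\Re\zeta_l>0\text{ for all }l\}$. The limit is
the holomorphic extension of the right side of \eqref{asy}, and does not depend
on $\zeta_k$.
\item[(iii)] If $x\in\W$, $y\in\R^N$ and $\|y\|_\infty\le1/8$, then
\[
|G(x+iy)|\le K\max\{G(x+u):u\in\R^N,\ \|u\|_\infty\le1/8\}.
\]
\end{itemize}
\end{lemma}

The operator $L$ generates Dyson Brownian motion with parameter $\beta=4a>1$,
which never leaves $\W$ \cite[Section 4.3]{AGZ}. Let $P_t$ be its semigroup. A
positive local martingale is a supermartingale, so $P_tG\le G$. The semigroup
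$P_t$ is the Dunkl heat semigroup acting on symmetric functions, and we use two
facts about it \cite{Rosler,RV}.
\begin{itemize}
\item With respect to $d\nu=\Delta^{4a}dx$, it has a symmetric kernel that is
positive and continuous on $\overline\W\times\overline\W$ and bounded by
$K_t\,e^{-(|x|-|y|)^2/4t}$.
\item If $\varphi\in C_c^\infty(\W)$ is extended symmetrically, then
$t\mapsto P_t\varphi$ is a smooth map from $[0,\infty)$ to the Schwartz space of
$\R^N$, and $\partial_tP_t\varphi=LP_t\varphi$.
\end{itemize}
In particular, $P_tu$ is continuous on $\overline\W$ if $|u|\Delta^{4a}$ is
bounded by a polynomial.

\begin{definition}
A continuous, translation invariant function $u\ge0$ on $\W$ is
\emph{admissible} if
\begin{equation}\label{growth}
u(x)\le K(1+|x|)^K\,\Delta(x)^{-4a}\min_k\xi_k,
\end{equation}
and if, for each $k$,
\begin{equation}\label{wall}
\xi_k^{4a-1}u(x)\to0\quad\text{as $\xi_k\to0$ with the other gaps fixed.}
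\end{equation}
\end{definition}

By Lemma \ref{rough}(i) and homogeneity, $G$ satisfies \eqref{growth}. The next
lemma is a maximum principle that needs no boundary values where several gaps
vanish at once.

\begin{lemma}\label{maxp}
Suppose $u$ is admissible and $Lu\ge-K_0G$ on $\W$ in the sense of
distributions, where $K_0\ge0$. Then $u\le P_tu+K_0\,t\,G$ for all $t>0$.
\end{lemma}

The last lemma is elementary. For $x\in\W$ and $y\in\R^N$ with
$\|y\|_\infty<1/8$, let
\[
d_{jk}=|x_{jk}|-8|y_{jk}|,\qquad
\phi(x,y)=\sum_{j<k}\log\frac{|x_{jk}|}{d_{jk}} .
\]
The symbol $\nabla$ always refers to $x$. Write $j\sim k$ if $y_j=y_k$, and set
\[
\En=\sum_l\sum_{I\not\ni l}\Big(\sum_{j\in I}\frac1{d_{jl}}\Big)^2,
\]
where $I$ runs over the equivalence classes. Note that
$\sum_{j\not\sim k}d_{jk}^{-2}\le\En$, the sum being over ordered pairs. For
$w\in\R^N$ define
\[
[w]=\sum_{j<k,\ j\sim k}\frac{|w_{jk}|}{|x_{jk}|},\qquad
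(\Hi w)_j=\sum_{k\not\sim j}\frac{w_k}{x_{jk}},\qquad
s_j=\sum_{k\not\sim j}\frac{\sgn(y_{jk})}{d_{jk}} .
\]

\begin{lemma}\label{sums}
With this notation,
\begin{itemize}
\item[(i)] $|s|^2\ge\En$ and $[s]\le\En/2$;
\item[(ii)] $|\nabla\phi|^2\le4\En$, $[\nabla\phi]\le\En$ and
$\nabla^2\phi\le\En$;
\item[(iii)] $|\Hi1|^2\le\En$, and $|\Hi w|^2\le27\En$ for all $w\in[-1,1]^N$.
\end{itemize}
\end{lemma}

These tools control displacements in imaginary directions.

\begin{proposition}\label{imag}
Let $p=30a$. If $x\in\W$, $y\in\R^N$ and $\|y\|_\infty<1/8$, then
\[
|\psi(x+iy)|\le\psi(x)\,e^{p\,\phi(x,y)}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let
\[
M(x)=\sup_{\|y\|_\infty<1/8}\frac{|\psi(x+iy)|}{\psi(x)}\,e^{-p\phi(x,y)}\ge1,
\qquad u=G\,(M^2-1).
\]
We will show that $u$ is admissible and $Lu\ge0$. Since $u$ is homogeneous of
degree $-\lambda$, Lemma \ref{maxp} and Brownian scaling then give
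\[
u(x)\le P_tu(x)=t^{-\lambda/2}(P_1u)(x/\sqrt t)\longrightarrow0
\qquad(t\to\infty).
\]
Hence $M=1$, which is the claim.

By Lemma \ref{rough}(iii) and Proposition \ref{grad},
$|\psi(x+iy)|\le K\psi(x)$ for $\|y\|_\infty\le1/8$. So $M\le K$, and $u$
satisfies \eqref{growth}. Also, the supremum can be restricted to those $y$
with $y_1=0$ and $p\phi\le\log K$. Thus it is attained, and locally $u$ is the
maximum of a family of functions that is bounded in $C^2$. In particular, $u$
is continuous and locally semiconvex. We check \eqref{wall} in two cases.

\medskip\noindent\textbf{Case 1:} $\{k,k+1\}\notin\alpha$. Then
$\xi_k^{4a-1}G\to0$ by Lemma \ref{rough}(ii), and $u\le KG$.

\medskip\noindent\textbf{Case 2:} $\{k,k+1\}\in\alpha$. Let $z=x+iy$. Lemma
\ref{rough}(ii) shows that as $\xi_k\to0$, uniformly over $\|y\|_\infty<1/8$,
\[
\frac{|\psi(z)|}{\psi(x)}=\frac{|\psi'(z')|}{\psi'(x')}
\prod\Big|\frac{z_{jl}}{x_{jl}}\Big|^{\gamma_{jl}}+o(1).
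\]
The product is over the pairs $j<l$ that meet $\{k,k+1\}$. Each $\gamma_{jl}$ is
$a$ or $a-2b=1-2a$, and so is at most $p$. Since
$1\le|z_{jl}/x_{jl}|\le|x_{jl}|/d_{jl}$, the induction hypothesis bounds the
right side by $e^{p\phi}+o(1)$. Hence $M\to1$, while $\xi_k^{4a-1}G$ stays
bounded.

\medskip
It remains to prove $Lu\ge0$. Fix a point of $\W$ and a maximizing $y$ for that
point. Keeping $y$ fixed, define near the point
\[
f(x)=\log\psi(x+iy),\qquad g(x)=\log\psi(x),\qquad \omega=\Re f-g-p\phi .
\]
The smooth function $G(e^{2\omega}-1)$ touches $u$ from below there. A
semiconvex function is twice differentiable almost everywhere, and the singular
part of its distributional Hessian is nonnegative. So it suffices to show that,
at the chosen point,
\[
\frac{L(Ge^{2\omega})}{2Ge^{2\omega}}
=\nabla^2\omega+2\nabla g\cdot\nabla\omega+2|\nabla\omega|^2\ge0 .
\]
If $y$ is constant then $\omega\equiv0$, so we assume it is not. By
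\eqref{schr},
\[
\nabla^2\Re f=\Re V(x+iy)-|\nabla\Re f|^2+|\nabla\Im f|^2,\qquad
\nabla^2g=V(x)-|\nabla g|^2.
\]
Substitute $\nabla\Re f=\nabla g+\nabla\omega+p\nabla\phi$ and use
$|\nabla\omega+p\nabla\phi|^2\le2|\nabla\omega|^2+2p^2|\nabla\phi|^2$. The
quantity we are estimating is then at least
\begin{equation}\label{terms}
|\nabla\Im f|^2-2p^2|\nabla\phi|^2-2p\,|\nabla g\cdot\nabla\phi|
-p\nabla^2\phi-|V(x+iy)-V(x)| .
\end{equation}

The first term is large because $y$ is a maximizer. Replace $y$ by $y-\tau s$.
At $\tau=0$, the derivative of $\log|\psi|$ is $s\cdot\nabla\Im f$, and the
right derivative of $\phi$ is $-8|s|^2+8[s]$. By Lemma \ref{sums}(i), the
latter is at most $-4|s|^2$. Maximality gives $s\cdot\nabla\Im f\le-4p|s|^2$,
and therefore
\[
|\nabla\Im f|^2\ge16p^2|s|^2\ge16p^2\En .
\]

For the third term, Proposition \ref{grad} gives
\[
\partial_jg=\sum_{k\ne j}\frac{c_{jk}}{x_{jk}},\qquad
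c_{jk}=a+(3a+1)\cos(\theta_j-\theta_k).
\]
Here $c_{jk}$ is symmetric and $3a+1\le7a$. The terms with $k\sim j$ contribute
at most $8a[\nabla\phi]\le8a\En$ to $|\nabla g\cdot\nabla\phi|$. The terms with
$k\not\sim j$ form the vector with coordinates
\[
a(\Hi1)_j+(3a+1)\big\{\cos\theta_j\,(\Hi\cos\theta)_j
+\sin\theta_j\,(\Hi\sin\theta)_j\big\}.
\]
By Lemma \ref{sums}(iii), its norm is at most
$(1+7\sqrt{54})\,a\sqrt\En\le53a\sqrt\En$. Since $|\nabla\phi|\le2\sqrt\En$, we
obtain $|\nabla g\cdot\nabla\phi|\le114a\En$.

Only pairs $j\not\sim k$ contribute to the last term of \eqref{terms}. As
$|4a^2-2a|\le4a^2$, that term is at most $8a^2\En$. Altogether, \eqref{terms}
is at least
\[
(16p^2-8p^2-228ap-p-8a^2)\,\En=(352a^2-30a)\,\En\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $v=u+iy$ with $u,y$ real. On the segment from $x$ to $x+u$, every
difference of coordinates keeps at least $16/17$ of its size. Since
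$1+6/\kappa\le14/\kappa$, Proposition \ref{grad} gives
\[
\log\frac{\Psi(x+u)}{\Psi(x)}\le\frac{17}{16}\cdot\frac{14}\kappa\,\|v\|_1 .
\]
At the base point $x+u$ we have $\|y\|_\infty\le1/16$. Also,
$|\Delta(x+v)|\ge\Delta(x+u)$, and $-\log(1-8q)\le12q$ for $0\le q\le1/16$. So
Proposition \ref{imag} gives
\[
\log\frac{|\Psi(x+v)|}{\Psi(x+u)}\le\frac{60}\kappa\,\phi(x+u,y)
\le\frac{17}{16}\cdot\frac{720}\kappa\,\|v\|_1 .
\]
Adding these proves \eqref{harnack}.

The bound \eqref{dir} is trivial for constant $v$. Otherwise apply Cauchy's
estimate to $\tau\mapsto\Psi(x+\tau v)$ on the disk of radius
$m/(800\|v\|_1/\kappa+17m\|v\|_\infty)$, where $|\Psi|\le e^m\Psi(x)$. For
\eqref{partials}, use the polydisk with radii
$r_j=m_j/(800S_j/\kappa+34m_j/\delta_j)$. On it we have $\|v\|_\infty\le1/17$
and $\|v\|_1\le\sum_jr_jS_j$, so $|\Psi|\le e^{m_1+\dots+m_N}\Psi(x)$.
\end{proof}

\section{Estimate}\label{estsec}

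This section proves Proposition \ref{grad}. Let
$\tilde x_j=x_j-N^{-1}\sum_kx_k$ and
\[
\rho=\sum_j\tilde x_j^2,\qquad
\Theta=\sum_j(x_j^3\partial_j+3bx_j^2)\Psi,\qquad
R=\frac{\Theta}{\rho\Psi}.
\]
In the language of conformal field theory, $\Theta$ is $\Psi$ with the stress
tensor inserted at infinity. Differentiating \eqref{cov} shows that
\begin{equation}\label{ward}
\sum_j\big(h(x_j)\partial_j+bh'(x_j)\big)\Psi=0
\end{equation}
for every polynomial $h$ of degree at most two. Hence $\Theta$ is translation
invariant, and $x_j$ can be replaced by $\tilde x_j$ in its coefficients. The
ratio $R$ is invariant under translations and dilations.

\begin{proposition}\label{stress}
For every link pattern, $\Theta+\rho\Psi\ge0$ on $\W$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ we have $R=2b>-1$, so assume $n\ge2$.

We begin with two identities. The first is
\begin{equation}\label{id1}
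\D_j\Theta=2b(3-4a)\,\Psi .
\end{equation}
By translation invariance it suffices to check it where $x_j=0$. Since
$\D_j\Psi\equiv0$, we only need the commutator of $\D_j$ with
$\sum_k(x_k^3\partial_k+3bx_k^2)$. At $x_j=0$ this commutator is
\[
6b+8a\sum_{k\ne j}(x_k\partial_k+b).
\]
By \eqref{ward}, it acts on $\Psi$ as multiplication by $6b-8ab$. The second
identity is the product rule,
\begin{equation}\label{id2}
\D_j(\rho\Psi)=\Big(2-\frac2N+4a\sum_{k\ne j}\frac{\tilde x_k}{x_k-x_j}\Big)\Psi
+4\tilde x_j\partial_j\Psi .
\end{equation}

Summing over $j$ and using \eqref{ward}, we see that
$\sum_j\D_j(\Theta+\rho\Psi)$ is a constant multiple of $\Psi$. We also sum with
weights. Let $\tilde\D=\sum_j\tilde x_j^2\,\D_j$. Because
\begin{equation}\label{half}
\sum_{j\ne k}\frac{\tilde x_j^2\,\tilde x_k}{x_k-x_j}
=-\sum_{j<k}\tilde x_j\tilde x_k=\frac\rho2,
\end{equation}
we get
\begin{equation}\label{id3}
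\tilde\D\Theta=2b(3-4a)\,\rho\Psi,\qquad
\tilde\D(\rho\Psi)=\Big(8-16a-\frac2N+4R\Big)\rho\Psi .
\end{equation}
The coefficients in \eqref{id3} do not grow with $N$. This is the source of the
uniformity in our estimates.

Next we control $R$ near $\partial\W$. Let
\[
u=\Delta^{-a}\max\{0,-\Theta-\rho\Psi\}=\rho\,G\,\max\{0,-R-1\}.
\]
For a suitable $K_0>0$, this is the maximum of two smooth functions that satisfy
$L(\cdot)\ge-K_0G$. Hence $Lu\ge-K_0G$ in the sense of distributions.

We claim that $u$ is admissible. If $|x|\le1$ and $\tau\in\C$, $|\tau|\le1/6$,
then replacing each $x_j$ by $x_j+\tau x_j^3$ multiplies every $x_{jk}$ by a
number within $1/2$ of $1$. Lemma \ref{rough}(i) and Cauchy's estimate in
$\tau$ give $|\Theta|\le K\Delta^{-3a}\min_k\xi_k$ for $|x|\le1$. Homogeneity
now gives \eqref{growth}.

For \eqref{wall}, we must show that $\xi_k^{2b}(\Theta+\rho\Psi)$ has a
nonnegative limit as $\xi_k\to0$. Put $F=\xi_k^{2b}\Psi$, viewed as a function
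of the gaps. Then
\[
\xi_k^{2b}\Theta=\sum_l(x_{l+1}^3-x_l^3)\,\partial_{\xi_l}F
+3b\sum_{j\ne k,k+1}x_j^2F+b\,\xi_k^2F .
\]
By Lemma \ref{rough}(ii), $\xi_k\partial_{\xi_k}F\to0$, and we may pass to the
limit in the other derivatives. If $\{k,k+1\}\notin\alpha$, then
$\xi_k^{2b}(\Theta+\rho\Psi)\to0$. Otherwise the limit is
$\Theta'+(\lim\rho)\Psi'$. Removing points cannot increase
$\rho=\min_c\sum_j(x_j-c)^2$. So the limit is at least $\Theta'+\rho'\Psi'$,
which is nonnegative by induction. This proves the claim.

Let $\Sigma=\{x\in\W:\sum_jx_j=0,\ \rho=1\}$. Each $P_tu$ is bounded on
$\Sigma$, so Lemma \ref{maxp} gives
\begin{equation}\label{apriori}
-R-1\le\frac{K_t}{G}+K_0\,t\qquad\text{on $\Sigma$, for every $t>0$.}
\end{equation}
Also $G\ge P_1G\ge1/K$ on $\Sigma$. Therefore $\mu:=\sup(-R)$ is finite.
Suppose that $\mu>1$. Taking $t$ small in \eqref{apriori} shows that $G$ is
bounded on
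\[
\Sigma_0=\{x\in\Sigma:-R\ge(\mu+1)/2\}.
\]

We use a barrier to move the supremum into the interior. Let
$\Lambda=\Delta^{-2b}\rho^q$, with $q$ chosen so that $\Lambda$ and $\rho\Psi$
have the same degree of homogeneity. On $\Sigma$ we have
$\Lambda/(\rho\Psi)=\Delta^{1-4a}/G$, which tends to infinity as $x$ approaches
$\partial\W$ within $\Sigma_0$. Moreover,
\begin{equation}\label{barrier}
\tilde\D\Lambda\le K\Lambda .
\end{equation}
To see this, note that the left side of \eqref{three} becomes $1$ when its terms
are weighted by $\tilde x_j^2,\tilde x_k^2,\tilde x_l^2$. So by \eqref{power},
$\tilde\D\Delta^{-2b}$ is a constant multiple of $\Delta^{-2b}$. In the product
rule for $\tilde\D\Lambda$, the only other sums with denominators $x_{jk}$ are
\eqref{half} and $\sum_{j\ne k}\tilde x_j^3/x_{jk}$. Both are polynomials, so
$\tilde\D\Lambda/\Lambda$ is bounded on $\Sigma$, and by scaling on $\W$.

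Let $\mu_\epsilon$ be the supremum of $-R-\epsilon\Lambda/(\rho\Psi)$. Then
$\mu_\epsilon\uparrow\mu$ as $\epsilon\downarrow0$. For small $\epsilon$, a
maximizing sequence in $\Sigma$ eventually lies in $\Sigma_0$ and stays away
from $\partial\W$. So the supremum is attained at some $x^\epsilon\in\W$. At
this point,
\[
0\le\frac{\epsilon\Lambda}{\rho\Psi}=-R-\mu_\epsilon\le\mu-\mu_\epsilon\to0,
\qquad R\to-\mu .
\]
The function $\Theta+\mu_\epsilon\rho\Psi+\epsilon\Lambda$ is nonnegative and
vanishes at $x^\epsilon$, so its image under $\tilde\D$ is nonnegative there.
Divide by $\rho\Psi$, use \eqref{id3} and \eqref{barrier}, and let
$\epsilon\downarrow0$. We obtain
\begin{equation}\label{quad}
(3a-1)(3-4a)+(8-16a)\mu-4\mu^2\ge0 .
\end{equation}
The left side is decreasing for $\mu\ge1$. At $\mu=1$ it equals $1-3a-12a^2$,
which is negative because $a>1/4$. This contradiction shows that $\mu\le1$.
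\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Fix $x\in\W$ and consider the rational function
\[
Q(w)=\sum_j\Big(\frac{\partial_j\log\Psi(x)}{w-x_j}+\frac{b+1}{(w-x_j)^2}\Big).
\]
For real $w$ different from the marked points, let $\hat x_j=1/(w-x_j)$. By
\eqref{cov}, $\Psi(x)=\hat\Psi(\hat x)\prod_j|\hat x_j|^{2b}$, and so
\[
\partial_j\log\Psi=2b\,\hat x_j+\hat x_j^2\,\partial_{\hat x_j}\log\hat\Psi .
\]
Proposition \ref{stress} for the image pattern gives
\[
Q(w)=\frac{\hat\Theta}{\hat\Psi}+\sum_j\hat x_j^2
\ge\frac{\hat\Theta}{\hat\Psi}+\hat\rho\ge0 .
\]
Thus $Q(w)\prod_j(w-x_j)^2$ is a polynomial of degree less than $2N$ that is
nonnegative on $\R$. On $\R$ it is the squared modulus of a complex polynomial
of degree less than $N$. By partial fractions, there are $\eta_j\in\C$ with
\[
Q(w)=\Big|\sum_j\frac{\eta_j}{w-x_j}\Big|^2,\qquad w\in\R .
\]
Comparing the two sides near $w=x_j$ gives
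\[
|\eta_j|^2=b+1,\qquad
\partial_j\log\Psi=\sum_{k\ne j}\frac{2\Re(\eta_j\bar\eta_k)}{x_j-x_k}.
\]
Take $\theta_j=\arg\eta_j$ and note that $2(b+1)=1+6/\kappa$.
\end{proof}

If $\kappa\le8/3$, then \eqref{quad} fails for every $\mu>0$. The same argument
then gives $\Theta\ge0$, and Proposition \ref{grad} holds with the constant
$6/\kappa-1$. The case $n=1$ shows that this constant is the best possible.

\section{Proofs of Lemmas \ref{rough}, \ref{maxp} and \ref{sums}}\label{lemmasec}

\begin{proof}[Proof of Lemma \ref{rough}]
Extend $G$ symmetrically to all points of $\R^N$ with distinct coordinates. Let
$\sigma_{jk}$ exchange $x_j$ and $x_k$. The Dunkl operators
\[
T_j=\partial_j+2a\sum_{k\ne j}\frac{1-\sigma_{jk}}{x_{jk}}
\]
commute with each other \cite{Dunkl}, and conjugation by $\sigma_{jk}$ permutes
them in the obvious way. Since $G$ is symmetric, $T_jG=\partial_jG$ and
$T_j^2G=L_jG=0$. For $J\subset\{1,\dots,N\}$, let
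$\Phi_J=(\prod_{j\in J}T_j)G$. Then $T_j\Phi_J$ is $\Phi_{J\cup\{j\}}$ if
$j\notin J$ and zero otherwise. Also $\sigma_{jk}\Phi_J=\Phi_{\sigma_{jk}J}$. So
on $\W$ the vector $\Phi=(\Phi_J)$ satisfies
\begin{equation}\label{KZ}
\partial_j\Phi=\Big(E_j-2a\sum_{k\ne j}\frac{1-\pi_{jk}}{x_{jk}}\Big)\Phi ,
\end{equation}
where the $E_j$ are constant matrices and the $\pi_{jk}=\pi_{kj}$ are symmetric
permutation matrices. Solving \eqref{KZ} along segments from a fixed real point
extends $\Phi$ holomorphically to the convex set $\T$. By the identity theorem,
\eqref{KZ} continues to hold there. This extends $G=\Phi_\emptyset$, and hence
$\Psi$.

(i) Let $\mathbf e=(1,2,\dots,N)$ and $\Xi(r)=(\Delta^{4a}\Phi)(z+r\mathbf e)$
for $0\le r\le1$. By \eqref{KZ},
\[
\frac{d\Xi}{dr}=\Big(\sum_jjE_j
+2a\sum_{j<k}\frac{k-j}{z_{kj}+r(k-j)}\,(1+\pi_{jk})\Big)\Xi .
\]
Each $1+\pi_{jk}$ is positive semidefinite, and its coefficient has positive
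real part. Hence $\frac d{dr}|\Xi|^2\ge-K|\Xi|^2$. If $z$ stays in a bounded
subset of $\T$, then $z+\mathbf e$ stays in a compact subset, so
$|\Xi(0)|\le K|\Xi(1)|\le K$. In particular $|\nabla G|\le K|\Delta|^{-4a}$ on
bounded sets.

Along the segment, no factor of $|\Delta|$ decreases, and
$|\zeta_k+r|\ge\max\{|\zeta_k|,r\}$. Therefore
\[
|G(z)|\le K+K|\Delta(z)|^{-4a}\int_0^\infty
\min\{1,(|\zeta_k|/r)^{4a}\}\,dr\le K|\zeta_k|\,|\Delta(z)|^{-4a}.
\]
The last inequality uses $4a>1$, that is, $\kappa<8$.

(ii) By (i), $|\Psi|\le K|\zeta_k|\,|\Delta|^{-3a}$ on bounded sets, and
$1-3a=-2b$. So the functions in (ii) are locally bounded, uniformly in
$\epsilon\le1$, and form a normal family. By \eqref{asy} and equicontinuity,
every subsequential limit has the stated values at real points. These values
determine the limit.

(iii) Fix $k$. In the gap variables, $\partial_{\zeta_k}=\sum_{l>k}\partial_l$.
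By \eqref{KZ}, $\partial_{\zeta_k}\Phi$ is $\Phi$ multiplied by a matrix whose
entries are polynomials in the quantities $w_{jl}=1/z_{lj}$, $j\le k<l$. Also
$\partial_{\zeta_k}w_{jl}=-w_{jl}^2$. Hence
$\partial_{\zeta_k}^mG=\ell_m(w)\Phi$, where each $\ell_m$ is a row vector of
polynomials. By Hilbert's basis theorem, the modules generated by
$\ell_0,\dots,\ell_m$ stabilize. Thus, for some $m$ and some polynomials $c_r$,
\[
\partial_{\zeta_k}^mG=\sum_{r<m}c_r(w)\,\partial_{\zeta_k}^rG .
\]
If $|\zeta_k-1|\le1/2$, then $|w_{jl}|\le2$, whatever the other gaps are,
provided their real parts are positive. So the coefficients of this equation
are uniformly bounded.

Regard $G$ as a function of $\zeta_k$ alone. If it is not identically zero,
normalize it so that the vector of its derivatives of orders $0,\dots,m-1$ at
$1$ has norm one. By Gronwall's inequality, the normalized functions are
uniformly bounded on $|\zeta_k-1|\le1/2$. No limit of them vanishes identically,
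so by Montel's theorem their maximum moduli on $[7/8,9/8]$ are bounded below.
This gives
\[
\max_{|\zeta_k-1|\le1/8}|G|\le K\max_{7/8\le\zeta_k\le9/8}|G|,
\]
uniformly in the other gaps. By scaling, the same holds for the disk and the
interval with center $\xi_k$ and radius $\xi_k/8$. Apply this to each gap in
turn. Since $\|u\|_\infty=\max_k|u_{k+1}-u_k|/\xi_k$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{maxp}]
Let $0\le\varphi\in C_c^\infty(\W)$ and $\varphi_r=P_r\varphi$. Choose a smooth
$\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and
put $\chi_\epsilon=\prod_k\chi(\xi_k/\epsilon)$. By \eqref{growth} and the rapid
decay of $\varphi_r$, we may use $\chi_\epsilon\varphi_r$ as a test function.
Since $L$ and $P_r$ are symmetric with respect to $\nu$ and $P_rG\le G$,
\[
\int u\,L(\chi_\epsilon\varphi_r)\,d\nu\ge-K_0\int G\varphi_r\,d\nu
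\ge-K_0\int G\varphi\,d\nu .
\]
All $|x_{jk}|$ are at least $\epsilon$ on the support of $\chi_\epsilon$, so
$|\nabla\chi_\epsilon|\le K\epsilon^{-1}$ and
$|L\chi_\epsilon|\le K\epsilon^{-2}$. Hence, for every $m$, the left side
differs from $\int uL\varphi_r\,d\nu$ by at most a constant times
\[
\sum_k\epsilon^{-1}\int_{\{\xi_k\le2\epsilon\}}
\frac{u\,\Delta^{4a}}{\xi_k}\,(1+|x|)^{-m}\,dx .
\]
The ratio $u\Delta^{4a}/\xi_k$ is bounded by a polynomial by \eqref{growth},
and tends to zero with $\xi_k$ by \eqref{wall}. For large $m$, dominated
convergence in $x_1$ and the other gaps shows that the error tends to zero with
$\epsilon$. Therefore
\[
\frac d{dr}\int u\,\varphi_r\,d\nu=\int u\,L\varphi_r\,d\nu
\ge-K_0\int G\varphi\,d\nu .
\]
Integrating over $[0,t]$ gives $\int(P_tu+K_0tG-u)\,\varphi\,d\nu\ge0$. The
lemma follows because $\varphi$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sums}]
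If $x_k$ lies between $x_j$ and $x_l$, then
\begin{equation}\label{reverse}
d_{jl}\ge d_{jk}+d_{kl},
\end{equation}
with equality if $y_k$ also lies between $y_j$ and $y_l$. Let $A_{jk}$, for
$j\not\sim k$, be one of the three antisymmetric arrays
\[
\frac{\sgn(y_{jk})}{d_{jk}},\qquad\frac1{x_{jk}},\qquad
\frac{\sgn(x_{jk})}{d_{jk}},
\]
and let $r_j=\sum_{k\not\sim j}A_{jk}$. The first two arrays give $r=s$ and
$r=\Hi1$. Call the third vector $h$. Then $\nabla\phi=\Hi1-h$.

For each array, $|A_{jk}|\le1/d_{jk}$, and
$|A_{jl}^{-1}-A_{kl}^{-1}|\le|x_{jk}|$ whenever $j\sim k\not\sim l$. Hence
\[
[r]\le\sum_{j<k,\ j\sim k}\ \sum_{l\not\sim j}\frac1{d_{jl}d_{kl}}\le\frac\En2 .
\]

Now expand $|r|^2=\sum_l\sum_{j,k\not\sim l}A_{lj}A_{lk}$. The terms with
$j\sim k$, including $j=k$, add up to at most $\En$, and to exactly $\En$ when
$r=s$. The other terms can be grouped by triples $\{j,k,l\}$ of pairwise
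inequivalent indices. For $r=\Hi1$, each triple contributes zero by
\eqref{three}. For $r=h$ and $r=s$, a triple contributes
\[
2\,\frac{d_{jk}+d_{kl}-d_{jl}}{d_{jk}\,d_{kl}\,d_{jl}},
\]
where $k$ is the middle index in the order of the $x$'s (for $h$) or of the
$y$'s (for $s$). For $h$ this is nonpositive by \eqref{reverse}. For $s$ it is
zero if $x_k$ lies between $x_j$ and $x_l$. Otherwise it is positive, since
\eqref{reverse} then gives $d_{jl}<\max\{d_{jk},d_{kl}\}$. Thus
\[
|s|^2\ge\En,\qquad|\Hi1|^2\le\En,\qquad|h|^2\le\En .
\]
Together with
$\nabla^2\phi=\sum_{j\not\sim k}(d_{jk}^{-2}-x_{jk}^{-2})\le\En$, this proves
(i), (ii) and the first part of (iii).

Finally, if $w\in[1,3]^N$, then
\[
|\Hi w|^2\le\sum_lw_l(\Hi w)_l^2
=\sum_l\sum_{j,k\not\sim l}\frac{w_jw_kw_l}{x_{lj}x_{lk}}\le27\En ,
\]
because the pairwise inequivalent triples again cancel by \eqref{three}. For
$w\in[-1,1]^N$, write $\Hi w=\frac12\{\Hi(2+w)-\Hi(2-w)\}$.
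\end{proof}

\end{document}
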